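\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\tra}{{}^t}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\X}{\underline{X}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A uniform degree bound for algebraic relations\\ between values of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$E$-functions are entire solutions of linear differential equations whose Taylor coefficients are algebraic and behave arithmetically like those of $e^z$. Fischler and Rivoal proved that, for given $E$-functions $F_1,\ldots,F_p$, one can compute

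$(1)$ the ideal of their polynomial relations over $\Qbar(z)$;

$(2)$ the ideal of polynomial relations over $\Qbar$ between their values at a given $\alpha\in\Qbar$;

$(3)$ when the functions are algebraically independent, the finite set of all $\alpha\in\Qbar$ at which their values are not.

We give a short proof of this theorem, which needs neither the Hrushovski-Feng algorithm nor any Gr\"obner basis computation. We show that all these ideals are generated in degree at most $\delta$, where $\delta$ is explicit and independent of $\alpha$. The three problems are then solved by linear algebra on a single polynomial matrix. The bound holds because the Galois orbit of an entire solution is parametrized by conjugates of the exponential torus at infinity.
\end{abstract}

\section{Introduction}

We regard $\Qbar$ as a subfield of $\C$. An $E$-function is a series $F(z)=\sum_{k\ge0}\frac{a_k}{k!}z^k\in\Qbar[[z]]$ with the following properties, for some constant $c>0$:
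\begin{enumerate}
\item[$(a)$] some non-zero operator in $\Qbar(z)[\frac d{dz}]$ annihilates $F$;
\item[$(b)$] for every $k$, the conjugates of $a_k$ have modulus at most $c^{k+1}$;
\item[$(c)$] for every $k$, the numbers $a_0,\ldots,a_k$ have a common denominator at most $c^{k+1}$.
\end{enumerate}
These functions are entire, and they form a ring which contains $\Qbar[z]$ and is stable under differentiation. The study of their values goes back to Siegel and Shidlovskii (see \cite{Sh}). Its modern form rests on the next two results, which are the only arithmetic input of this paper. The first is contained in \cite[Th\'eor\`emes 4.2 and 4.3]{An}, and the second is \cite[Corollary 1.4]{Be}. New proofs of the theorems of Andr\'e and Beukers are given in \cite{AF26}.

\begin{theo}[Andr\'e, 2000]\label{th:andre}
Every $E$-function satisfies a monic homogeneous linear differential equation with coefficients in $\Qbar[z,1/z]$.
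\end{theo}

\begin{theo}[Beukers, 2006]\label{th:beukers}
Let $g=\tra(g_1,\ldots,g_\rho)$ be a vector of $E$-functions, linearly independent over $\Qbar(z)$, such that $g'=Bg$ with $B\in M_\rho(\Qbar(z))$. If $\alpha\in\Qbar^*$ is not a pole of $B$, then $g_1(\alpha),\ldots,g_\rho(\alpha)$ are linearly independent over $\Qbar$.
\end{theo}

Let now $F=(F_1,\ldots,F_p)$ be any tuple of $E$-functions, with $p\ge1$. It need not be a solution of a differential system of size $p$. Writing $\X=(X_1,\ldots,X_p)$, we put
$$
I=\{P\in\Qbar(z)[\X] : P(F)=0\},\qquad
I_\alpha=\{P\in\Qbar[\X] : P(F(\alpha))=0\}\quad(\alpha\in\Qbar).
$$
Our aim is a simple proof of the main theorem of \cite{FR}, whose case $p=1$ is due to Adamczewski and Rivoal \cite{AR}.

\begin{theo}[Fischler-Rivoal, 2019]\label{th:main}
There is an algorithm which takes $E$-functions $F_1,\ldots,F_p$ as input and returns
\begin{enumerate}
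\item[$(i)$] generators of $I$;
\item[$(ii)$] generators of $I_\alpha$, for any given $\alpha\in\Qbar$;
\item[$(iii)$] when $I=\{0\}$, the set $\{\alpha\in\Qbar : I_\alpha\ne\{0\}\}$, which is finite.
\end{enumerate}
\end{theo}

The conventions are those of \cite{AR,FR}. A power series is \emph{given} by a linear differential equation over $\Qbar(z)$ and enough Taylor coefficients to determine it. An algebraic number is given by a polynomial over $\Q$ and an approximation which isolates it among the roots.

In \cite{FR}, part $(i)$ is obtained from the algorithm of Hrushovski \cite{Hr} and Feng \cite{Fe} for the Galois group of an arbitrary differential system. That algorithm bounds the degree of an approximation of the group (see also \cite{AMP}), and then recovers in turn its toric part and its finite part. Parts $(ii)$ and $(iii)$ require in addition minimal differential equations, an effective removal of singularities, and elimination. For $(iii)$, which is the hardest step in \cite{FR}, Buchberger's algorithm is run with a parameter and all its possible degenerations are recorded. Adamczewski and Faverjon \cite[\S3]{AF} later found a shorter route to $(ii)$, still through the Hrushovski-Feng algorithm. We borrow from them the idea of avoiding singularities by means of Theorem \ref{th:andre}.

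We replace all these steps with the following statement, which we have not found in the literature.

\begin{theo}\label{th:bound}
Given $F_1,\ldots,F_p$, one can compute an integer $\delta$ such that $I$ and all the ideals $I_\alpha$, $\alpha\in\Qbar$, are generated by polynomials of degree at most $\delta$ in $\X$.
\end{theo}

The integer $\delta$ is given by \eqref{eq:delta} below. It depends only on $p$ and on the size and the exponential parts at infinity of a differential system. Once it is known, Theorem \ref{th:main} is a question about \emph{linear} relations between finitely many monomials. We compute one polynomial matrix $C(z)$, and the three answers are the left kernel of $C(z)$, the left kernel of $C(\alpha)$, and the points where the rank drops (the point $\alpha=0$ being trivial). The bound is very large, and we make no claim of practical efficiency.

The reason for Theorem \ref{th:bound} is simple. Relations are the equations of an orbit of the differential Galois group, a point of view developed in \cite{An14}. An entire solution is not moved by monodromy, so its orbit comes from the exponentials at infinity alone. These act through one-parameter groups with known weights. Hence the orbit has a parametrization of known degree, although we never compute the orbit or the group.

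\bigskip

In \S\ref{sec:facts} we state the classical facts we use. Relations of a given degree are computed in \S\ref{sec:linear}, and the orbit is parametrized in \S\ref{sec:orbit}. Theorems \ref{th:bound} and \ref{th:main} follow in \S\ref{sec:end}, and \S\ref{sec:ex} contains examples.

\bigskip

Conditions $(b)$ and $(c)$ enter only through Theorems \ref{th:andre} and \ref{th:beukers} and the fact that $E$-functions form a differential ring of entire functions. All of this remains true with Siegel's original, weaker growth conditions \cite{An14,Le}. Like the proof in \cite{FR}, ours therefore covers that setting too.

\section{Differential systems and elimination: standard facts}\label{sec:facts}

The following five facts are textbook material.

\medskip

\noindent{\bf (A) Relations with constant coefficients} \cite[Chapter 3]{Ka}. Sums, products and derivatives of given power series are again given, and one can compute a common differential equation for finitely many given series. The order of vanishing of a non-zero power series solution is a root of the indicial polynomial at $0$. Hence the $\Qbar$-linear relations between given series can be computed from a known number of Taylor coefficients.

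\medskip

\noindent{\bf (B) Exponential solutions} \cite[\S\S4.1 and 4.2.1]{PS}. Let $B\in M_\nu(\Qbar(z))$, and make the space of row vectors $\Qbar(z)^\nu$ into a differential module by means of $v\mapsto v'+vB$. One can compute finitely many finite-dimensional $\Qbar$-subspaces such that every one-dimensional submodule has a generator in one of them.

\medskip

\noindent{\bf (C) Galois correspondence} \cite[Chapter 1]{PS}. A Picard-Vessiot field of a system $Y'=AY$ over $\C(z)$ is a differential field $L$, with field of constants $\C$, generated over $\C(z)$ by the entries of a fundamental matrix. It is unique up to isomorphism. The group $G$ of its differential automorphisms over $\C(z)$ is a Zariski closed subgroup of ${\rm GL}(V)$, where $V$ is the space of solutions. The map $H\mapsto L^H$ is a bijection from closed subgroups to intermediate differential fields. If $H$ is normal, then $L^H$ is the Picard-Vessiot field of some system over $\C(z)$.

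\medskip

\noindent{\bf (D) Formal solutions at infinity} \cite[Chapter 3]{PS}. Let $\calQ=\bigcup_{r\ge1}z^{1/r}\C[z^{1/r}]$. There is a differential field $\calU$, with constants $\C$, generated by $\C((1/z))$ and the symbols $z^a$ ($a\in\C$), $\log z$ and $e^q$ ($q\in\calQ$). Denote by $\calU_0$ the subfield generated without the $e^q$. Each homomorphism $\chi:\calQ\to\C^*$ defines a differential automorphism $\tau_\chi$ of $\calU$ over $\calU_0$, with $\tau_\chi(e^q)=\chi(q)e^q$.

Every system over $\C(z)$ has a fundamental matrix whose $j$-th column is $e^{q_j}$ times a vector over $\calU_0$. The $q_j\in\calQ$ are called its \emph{exponential parts}. For a system over $\Qbar(z)$ they have algebraic coefficients and can be computed (see also \cite{vH}).

\medskip

\noindent{\bf (E) Regular singularities} \cite[\S5.1]{PS}. If all exponential parts of a system are zero, then $\infty$ is at worst a regular singularity, and the monodromy around $\infty$ generates a Zariski dense subgroup of the local Galois group. In this case, a rational expression in $z$ and the entries of an analytic fundamental matrix is meromorphic at $\infty$ as soon as it is single-valued near $\infty$.

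\medskip

We also need the classical fact that elimination increases degrees in a bounded way. For positive integers $n,p,h$ we set
\begin{equation}\label{eq:delta}
\delta=2\,(2nh)^{2^{n+p+1}}.
\end{equation}

\begin{lem}\label{lem:elim}
Let $\Omega$ be a field, and let $\varphi_1,\ldots,\varphi_p\in\Omega[t_1^{\pm1},\ldots,t_n^{\pm1}]$ have all their exponents in $[-h,h]$. Then the ideal $\{P\in\Omega[\X] : P(\varphi_1,\ldots,\varphi_p)=0\}$ is generated in degree at most $\delta$.
\end{lem}

\begin{proof}
Put $\theta=t_1\cdots t_n$. Our ideal is obtained by eliminating $t_0,\ldots,t_n$ from the polynomials $t_0\theta-1$ and $\theta^h(X_i-\varphi_i)$. These involve $k=n+p+1$ variables and have degree at most $d=2nh$. By Dub\'e's bound \cite{Du}, for any monomial order they generate an ideal with a Gr\"obner basis of degree at most $2(d^2/2+d)^{2^{k-1}}\le\delta$. For a lexicographic order in which the $t_j$ exceed the $X_i$, the elements of this basis lying in $\Omega[\X]$ generate the elimination ideal.
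\end{proof}

\section{Linear relations between monomials}\label{sec:linear}

We first find, for each $F_i$, an equation as in Theorem \ref{th:andre}. To do so we run through the pairs $m\ge1$, $e\ge0$, and test by (A) whether $z^eF_i^{(m)}$ is a $\Qbar$-linear combination of the $z^kF_i^{(j)}$ with $0\le k\le 2e$ and $0\le j<m$. By Theorem \ref{th:andre} the search stops. After reordering the coordinates, the direct sum of the companion systems gives a vector of $E$-functions $f=\tra(f_1,\ldots,f_n)$ such that
\begin{equation}\label{eq:system}
f'=Af,\qquad A\in M_n(\Qbar[z,1/z]),\qquad f_i=F_i\quad(1\le i\le p).
\end{equation}
This system is fixed from now on.

Let $\mu_d(\X)$ be the column of all monomials in $\X$ of degree at most $d$. We identify a polynomial $P$ of degree at most $d$ with the row $[P]$ of its coefficients, so that $P=[P]\,\mu_d(\X)$. The next proposition is an effective relative of \cite[Theorem 1.5]{Be}. The use of exterior powers in its proof goes back to Beke (see \cite[\S4.2.1]{PS}, and compare \cite[Appendix A]{Fe}).

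\begin{prop}\label{prop:linear}
For each $d\ge1$ one can compute a matrix $C_d(z)$ over $\Qbar[z]$ such that
\begin{equation}\label{eq:Cg}
\mu_d(F)=C_d(z)\,g,
\end{equation}
where $g=\tra(g_1,\ldots,g_\rho)$ has $\Qbar(z)$-linearly independent entries in $\Qbar[z,f_1,\ldots,f_n]$ and satisfies $g'=Bg$ with $B\in M_\rho(\Qbar[z,1/z])$.

The elements of $I$ of degree at most $d$ form the left kernel of $C_d(z)$ over $\Qbar(z)$. For $\alpha\in\Qbar^*$, those of $I_\alpha$ form the left kernel of $C_d(\alpha)$ over $\Qbar$.
\end{prop}

\begin{proof}
Let $y=\tra(y_1,\ldots,y_\nu)$ list the monomials of degree at most $d$ in $f_1,\ldots,f_n$. By \eqref{eq:system}, $y'=A_dy$ for an explicit matrix $A_d$ over $\Qbar[z,1/z]$. The $\Qbar[z]$-module $\calM$ generated by the $y_j$ is torsion-free, hence free. Let $g$ be a basis. The entries of $\mu_d(F)$ belong to $\calM$, which gives $C_d$. The entries of $g'$ belong to $\calM[1/z]$, which gives $B$. The assertions on kernels follow from $P(F)=[P]\,C_d(z)\,g$, because the $g_j$ are linearly independent over $\Qbar(z)$ and, by Theorem \ref{th:beukers}, the $g_j(\alpha)$ are linearly independent over $\Qbar$.

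To compute $C_d$, consider the space $\calR$ of rows $v\in\Qbar(z)^\nu$ such that $vy=0$. It is stable under $v\mapsto v'+vA_d$. If it has dimension $r\ge1$, then $\bigwedge^r\calR$ is a one-dimensional submodule of $\bigwedge^r\Qbar(z)^\nu$. Applying (B) for $r=1,\ldots,\nu$ and clearing denominators, we get an integer $D$ such that the Pl\"ucker coordinates of $\calR$ can be chosen to be polynomials of degree at most $D$. By Cramer's rule, $\calR$ is spanned by polynomial vectors of degree at most $D$. We find these by applying (A) to the series $z^ky_j$ with $0\le k\le D$.

Knowing $\calR$, we write the $y_j$ in a basis of their $\Qbar(z)$-span. After clearing denominators, this identifies $\calM$ with the row module of a polynomial matrix. Euclidean row reduction yields a basis of $\calM$ and the coordinates of each $y_j$ in it, hence $C_d$.
\end{proof}

\section{Parametrization of the orbit of an entire solution}\label{sec:orbit}

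All solutions of $Y'=AY$ are holomorphic on the Riemann surface $\calS$ of the logarithm. Let $V$ be the $n$-dimensional space they form, $L$ the field of meromorphic functions on $\calS$ generated over $\C(z)$ by their entries, and $G\subset{\rm GL}(V)$ the Galois group. Closed sets and closures refer to the Zariski topology.

We compute the exponential parts $q_1,\ldots,q_n$ of the system. Their coefficients lie in a number field, so linear algebra over $\Q$ provides $\Q$-linearly independent $\omega_1,\ldots,\omega_s\in\calQ$ (possibly $s=0$) and an integer $h\ge1$ such that
\begin{equation}\label{eq:h}
q_j=\sum_{i=1}^s m_{ij}\,\omega_i,\qquad m_{ij}\in\Z,\quad |m_{ij}|\le h .
\end{equation}
By the uniqueness in (C), we may fix a differential embedding of $L$ into $\calU$ over $\C(z)$. The columns of the formal fundamental matrix then form a basis of $V$, in which $\tau_\chi$ acts as ${\rm diag}(\chi(q_1),\ldots,\chi(q_n))$. So the $\tau_\chi$ induce a subgroup $T$ of $G$, known as Ramis' exponential torus. As $\C^*$ is divisible, the values $\chi(\omega_i)$ can be prescribed freely. Hence $T$ is generated by the one-parameter groups
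\begin{equation}\label{eq:gamma}
\gamma_i(t)={\rm diag}(t^{m_{i1}},\ldots,t^{m_{in}}),\qquad t\in\C^*,\quad 1\le i\le s.
\end{equation}
Let $N$ be the closure of the group generated by the conjugates of $T$ in $G$. It is a normal subgroup. Let $G_f$ be the stabilizer of $f$ in $G$.

The next lemma is where we use that $f$ is entire. It is in the spirit of Ramis' theorems on generators of differential Galois groups \cite[Chapters 8 and 11]{PS}, but needs no Stokes matrices.

\begin{lem}\label{lem:gen}
The only closed subgroup of $G$ which contains $N$ and $G_f$ is $G$.
\end{lem}

\begin{proof}
By (C), it suffices to show that any $u\in L$ fixed by $N$ and $G_f$ is a rational function. The fixed field of $G_f$ is the differential field $\C(z,f_1,\ldots,f_n)$, so $u$ is single-valued and meromorphic on $\C$.

On the other hand $u$ belongs to $L^N$, which is the Picard-Vessiot field of a system over $\C(z)$. Since $T\subset N$, every $\tau_\chi$ fixes a fundamental matrix of that system, hence all its solutions in $\calU$. Its exponential parts $q$ therefore satisfy $\chi(q)=1$ for all $\chi$, so they are zero. By (E), $u$ is meromorphic at $\infty$ as well. Thus $u\in\C(z)$.
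\end{proof}

We combine this with the classical argument on groups generated by irreducible sets \cite[\S2.2]{Bo}.

\begin{prop}\label{prop:orbit}
There is a Laurent polynomial $\psi(t_1,\ldots,t_n)$, with coefficients in $V$ and exponents in $[-h,h]$, such that $\psi((\C^*)^n)$ and the orbit $Gf$ have the same closure in $V$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of one-parameter groups $\sigma\gamma_i\sigma^{-1}$, with $\sigma\in G$ and $1\le i\le s$. By \eqref{eq:gamma}, their matrix entries are Laurent polynomials in $t$ with exponents in $[-h,h]$.

Start with $\psi_0=f$. Suppose that $\psi_r(t_1,\ldots,t_r)$ is defined, and let $Z_r$ be the closure of its image, an irreducible subvariety of $V$. If $\gamma(t)Z_r\not\subset Z_r$ for some $\gamma\in\Gamma$ and $t\in\C^*$, put
$$
\psi_{r+1}(t_1,\ldots,t_{r+1})=\gamma(t_{r+1})\,\psi_r(t_1,\ldots,t_r).
$$
Then $Z_{r+1}$ contains both $Z_r$ and $\gamma(t)Z_r$, so $\dim Z_{r+1}>\dim Z_r$. The process therefore stops at some $r\le n$. Put $\psi=\psi_r$ and $Z=Z_r$.

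The group $H=\{\sigma\in G:\sigma Z=Z\}$ is closed and contains $\gamma(t)$ for all $\gamma\in\Gamma$ and $t\in\C^*$. Hence it contains $N$. Since $f\in Z$ and $\psi$ takes its values in $Nf$, it follows that $Z=\overline{Nf}$. For $\sigma\in G_f$ we have $\sigma Nf=N\sigma f=Nf$, so $H$ also contains $G_f$. By Lemma \ref{lem:gen}, $H=G$, and $Z=\overline{Gf}$.
\end{proof}

\section{Completion of the proofs of Theorems \ref{th:main} and \ref{th:bound}}\label{sec:end}

It remains to identify $I$ and $I_\alpha$ with the ideals of linear images of the orbit. We use the following standard observation, which also appears in the proof of \cite[Theorem 1.5]{Be}.

\begin{lem}\label{lem:span}
Let $g$ be as in Proposition \ref{prop:linear}. There are $\sigma_1,\ldots,\sigma_\rho\in G$ such that the matrix with columns $\sigma_1g,\ldots,\sigma_\rho g$ is invertible at every point of $\calS$.
\end{lem}

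\begin{proof}
The $g_j$ have algebraic Taylor coefficients, so they remain linearly independent over $\C(z)$. The rows $v\in L^\rho$ such that $v\cdot\sigma g=0$ for all $\sigma\in G$ form an $L$-subspace stable under $G$. Its reduced echelon basis is unique, hence fixed by $G$, hence defined over $\C(z)$. Taking $\sigma=1$, we see that this basis is empty. So the vectors $\sigma g$ span $L^\rho$, and $\rho$ of them form a fundamental matrix of $Y'=BY$. Since $B$ has no pole on $\calS$, this matrix is invertible everywhere on $\calS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Define $\delta$ by \eqref{eq:delta}, with $n$ and $h$ as in \eqref{eq:system} and \eqref{eq:h}. The ideal $I_0$ is generated by the $X_i-F_i(0)$. We treat $I$ and the $I_\alpha$ with $\alpha\ne0$ together, using the following notation:
$$
\begin{array}{c|c|c|l}
\ga & K & \Omega & \eps\\ \hline
I & \Qbar(z) & L & \text{the identity}\\
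I_\alpha & \Qbar & \C & \text{evaluation at a fixed point of $\calS$ above $\alpha$}
\end{array}
$$
In both cases $\ga$ is an ideal of $K[\X]$, and $\eps$ is a $\C$-algebra homomorphism to $\Omega\supset K$, defined on the elements of $L$ that are holomorphic on $\calS$. Put
$$
\gb=\{P\in\Omega[\X] : P(\eps(\sigma F))=0\ \text{ for all }\sigma\in G\}.
$$

\emph{The ideal $\gb$ is generated in degree at most $\delta$.} Let $\pi:V\to\Omega^p$ be the $\C$-linear map which applies $\eps$ to the first $p$ coordinates, so that $\pi(\sigma f)=\eps(\sigma F)$. For $P\in\Omega[\X]$, the map $P\circ\pi$ is a polynomial map from $V$ to a finite-dimensional $\C$-subspace of $\Omega$, so its zero set is closed. Applying $\pi$ to the coefficients of $\psi$ gives a $p$-tuple $\varphi$ of Laurent polynomials over $\Omega$, with exponents in $[-h,h]$. By Proposition \ref{prop:orbit}, $P$ lies in $\gb$ if and only if $P(\varphi)$ vanishes on $(\C^*)^n$, that is, if and only if $P(\varphi)=0$. Lemma \ref{lem:elim} gives the claim.

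\emph{In degree at most $d$, the ideal $\gb$ is the $\Omega$-span of $\ga$, for every $d\geq1$.} If $P\in\Omega[\X]$ has degree at most $d$, then \eqref{eq:Cg} gives
$$
P(\eps(\sigma F))=[P]\;\eps(C_d)\;\eps(\sigma g).
$$
By Lemma \ref{lem:span} the vectors $\eps(\sigma g)$ span $\Omega^\rho$. Hence $P\in\gb$ if and only if $[P]\,\eps(C_d)=0$. The matrix $\eps(C_d)$ has entries in $K$, and by Proposition \ref{prop:linear} its left kernel over $K$ consists of the elements of $\ga$ of degree at most $d$. This proves the second claim.

By the two claims, any $P\in\ga$ can be written $\sum U_jP_j$ with $U_j\in\Omega[\X]$, $P_j\in\ga$ and $\deg P_j\le\delta$. Applying a $K$-linear projection $\Omega\to K$ to the coefficients, we may take $U_j\in K[\X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The algorithm is as follows.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
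1. Find the system \eqref{eq:system}, the integer $h$ of \eqref{eq:h}, and $\delta$ from \eqref{eq:delta}.

\smallskip
2. Compute $C(z)=C_\delta(z)$ by Proposition \ref{prop:linear}.

\smallskip
3. For $(i)$, return a basis of the left kernel of $C(z)$.

\smallskip
4. For $(ii)$, return a basis of the left kernel of $C(\alpha)$ if $\alpha\ne0$, and the polynomials $X_i-F_i(0)$ if $\alpha=0$.

\smallskip
5. For $(iii)$, return $0$ and the roots of the gcd $W(z)$ of the $\ell\times\ell$ minors of $C(z)$, where $\ell$ is its number of rows.
\end{minipage}}
\end{center}

Steps 3 and 4 are correct by Theorem \ref{th:bound} and Proposition \ref{prop:linear}. If $I=\{0\}$, then $C(z)$ has rank $\ell$, so $W\ne0$. For $\alpha\neq0$, Step 4 shows that $I_\alpha\ne\{0\}$ exactly when $C(\alpha)$ has rank less than $\ell$, that is, when $W(\alpha)=0$. Finally $I_0\ne\{0\}$, so Step 5 is correct.
\end{proof}

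\section{Examples}\label{sec:ex}

We first look at an exceptional relation which is not linear. Put $u=e^z$, $v=e^{iz}$, $w=z-1$, and
$$
F_1=u,\qquad F_2=u^2+wv.
$$
These functions are annihilated by $\frac d{dz}-1$ and $(\frac d{dz}-2)(\frac d{dz}-i)^2$. So $n=4$, the exponential parts are $z,2z,iz,iz$, and we may take $h=2$. Here $L=\C(z,u,v)$ and $G=T$, and the first two coordinates of $\psi$ are
$$
t_1u,\qquad t_1^2u^2+t_2wv.
$$
At $z=\alpha$ they parametrize a dense subset of the plane if $\alpha\ne1$, and of the parabola $X_2=X_1^2$ if $\alpha=1$. Hence degree $2$ suffices. Order the monomials as $1,X_1,X_2,X_1^2,X_1X_2,X_2^2$ and take $g=\tra(1,u,u^2,v,u^3,uv,u^4,u^2v,v^2)$. Then
$$
C_2(z)=\begin{pmatrix}
1&0&0&0&0&0&0&0&0\\
0&1&0&0&0&0&0&0&0\\
0&0&1&w&0&0&0&0&0\\
0&0&1&0&0&0&0&0&0\\
0&0&0&0&1&w&0&0&0\\
0&0&0&0&0&0&1&2w&w^2
\end{pmatrix},\qquad W(z)=z-1.
$$
Thus $I=\{0\}$, the set in $(iii)$ is $\{0,1\}$, and $I_1$ is generated by $X_2-X_1^2$.

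\medskip

Both hypotheses behind the bound are needed. For $(e^z,e^{hz})$ we have $n=2$ and $I=(X_2-X_1^h)$, so $\delta$ must depend on $h$. The function $(1+z)^{1/m}$ satisfies an equation of order one with zero exponential part, yet its minimal relation has degree $m$. So no bound in terms of $n$, $p$ and $h$ holds for solutions which are not entire.

\noindent Keywords: $E$-functions, Algebraic relations, Degree bounds, Exponential torus, Algorithm.

\medskip

\noindent MSC 2020: 11J91, 12H05, 13P10, 34M15.

\end{document}
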